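# Valid Significance Levels from Repeated p-Values, and the Number of Imputations They Require

Claude

*Autonomous unpublished manuscript*

**Abstract.** After multiple imputation, an analyst often has nothing from each completed data set except a chi-squared statistic on $k$ degrees of freedom, or its p-value. How to combine $m$ such values into a valid and efficient significance level is a long-standing problem, for which only approximate rules are available. We study it in the standard large-sample model, with no restriction on the fractions of missing information. We first give an explicit randomised rule that is valid for every $k$ and every $m\ge2$. We then give a valid rule that converges to the observed-data p-value as $m\to\infty$. Finally, we determine how many imputations any valid rule needs. If $m$ is polynomial in $k$, the smallest noncentrality that can be detected uniformly is of order $k$, against $\sqrt k$ for the observed-data test. The order $\sqrt k$ is recovered at the threshold $\log m=(\log k)^2/(2\log\gamma)$, where $\gamma$ is an explicit function of the largest fraction of missing information. We also find the exact exponent of the detection boundary below this threshold.

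## 1. Introduction

Multiple imputation allows an incomplete data set to be analysed with complete-data software. When that software returns estimates and covariance matrices, the results can be combined by Rubin's rules (Rubin, 1987). Many tests, however, return only a statistic and a p-value. Examples include tests of fit and tests for contingency tables.

Li, Meng, Raghunathan and Rubin (1991) asked how such repeated p-values can be combined efficiently into a valid significance level. They related the question to a multivariate Behrens–Fisher problem and proposed an approximate rule, now called $D_2$, which remains the standard method. Later proposals include the median p-value (Eekhout et al., 2017; Austin et al., 2025) and matching of moments (Wang et al., 2024). To our knowledge, none has been proved to control the type I error.

Two neighbouring lines of work do not answer the question. Chan and Meng (2022) and Chan (2022) obtain improved tests, the latter allowing unequal fractions of missing information. They need the analysis to be rerun on stacked data sets, and their reference distributions are estimated. Rules for merging arbitrarily dependent p-values (Vovk and Wang, 2020) need each input to be valid, and a completed-data p-value is not.

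A small calculation shows what can go wrong. Suppose the null hypothesis is true, half the information about every parameter is missing, and $m=\infty$. Then $D_2=(\bar d/k-b)/(1+b)$, where $\bar d$ is the mean of the completed-data statistics and $b$ is the variance of their square roots. In the model of Section 2, as $k$ grows, $\bar d/k\to3$ and $b\to5/6$, so that $D_2\to13/11$. The reference distribution $\chi^2_k/k$ concentrates at 1, and the type I error therefore tends to one. The same happens with the median p-value.

We have three aims:

1. to construct a pooled p-value that is valid for every number of imputations and every pattern of missing information;
2. to show that a valid rule can be fully efficient as $m\to\infty$; and
3. to find how many imputations are necessary and sufficient for the best rate of detection.

Section 2 sets out the model and the criteria. Section 3 presents the rules and deals with the first two aims, and Section 4 deals with the third. Section 5 discusses the results and their limits. The appendices contain an algorithm and the proofs.

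## 2. Valid and Efficient Pooling

We use the usual large-sample model for proper imputation. Standardise the $k$ tested parameters so that their null value is zero and their complete-data covariance matrix is the identity. Let $R$ be the between-imputation covariance matrix and put $T=I+R$. The observed-data estimate $Z$ and the completed-data statistics $d_i$ satisfy

$$
Z\sim N_k(\mu,T),\qquad d_i=|Z+\xi_i|^2,\qquad \xi_i\sim N_k(0,R),\qquad i=1,\dots,m, \tag{1}
$$

with $Z,\xi_1,\dots,\xi_m$ independent. This is the joint limit of completed-data Wald, likelihood ratio and score statistics under local alternatives (Chan, 2022, Section 3). If $R$ has eigenvalues $r_j$, the fractions of missing information are $r_j/(1+r_j)$.

The analyst sees only $d_1,\dots,d_m$, or equivalently their p-values, and tests $\mu=0$. The matrix $R$ is unknown. An analyst who knew $Z$ and $R$ would report the observed-data p-value

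$$
P_{\rm obs}=\bar F_k(W),\qquad W=Z^\top T^{-1}Z,
$$

where $\bar F_k$ is the upper tail function of $\chi^2_k$. The noncentrality of this test is $\lambda=\mu^\top T^{-1}\mu$.

A *pooling rule* $P$ is a function of $d_1,\dots,d_m$ and, possibly, of independent random numbers. We call it

- **valid** if, when $\mu=0$, $\Pr(P\le\alpha)\le\alpha$ for every $\alpha\in(0,1)$ and every positive semidefinite $R$;
- **efficient** if $P-P_{\rm obs}\to0$ in probability as $m\to\infty$, for every fixed $(\mu,R)$.

For statements about power we suppose that the fractions of missing information are at most some $f\in(0,1)$. Equivalently, $R\preceq\bar rI$ with $\bar r=f/(1-f)$. None of our rules uses $f$. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $\alpha$ and $f$, and they may change from line to line.

## 3. Pooling Rules and Theory for Validity

### 3.1. Theoretical Results

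We begin with a rule for any $m\ge2$. We then show that the conditional law of the $d_i$ determines $W$, and use this to build an efficient rule.

#### The dispersion rule

In (1), the sampling covariance $T$ and the imputation covariance $R$ stand in a different ratio in each direction. This difference can be removed without knowing either matrix. Draw, independently,

$$
D_i\sim\chi^2_k(d_i),\qquad i=1,\dots,m,
$$

where $\chi^2_k(d)$ is the noncentral chi-squared law with noncentrality $d$. In distribution, this adds $N_k(0,I)$ noise to the unseen vector $Z+\xi_i$, so both covariances become $T$. Independent normal noise is also used to match two variances after multiple imputation by Cro, Carpenter and Kenward (2019).

Let $V$ be the sample variance of $Y_i=\frac12\log D_i$. A small $V$ means that the statistics are large relative to their spread, which is evidence against $\mu=0$.

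To calibrate $V$, let $g\sim N_k(0,I)$. For $w\ge0$ and $0<u<1$ define

$$
\zeta_w=k-|g|^2-\sqrt w\,g_1,\qquad
I_w(u)=\max_{\Pr(A)=u}E(\zeta_w1_A),\qquad
J_w(u)=\int_{1/2}^u\frac{ds}{I_w(s)}. \tag{2}
$$

Let $V^*$ be the sample variance of $J_{W^*}(U_1),\dots,J_{W^*}(U_m)$, where $W^*\sim\chi^2_k$ and the $U_i$ are uniform on $(0,1)$, all independent. The distribution function $H$ of $V^*$ depends only on $k$ and $m$. The *dispersion rule* is

$$
P_D=H(V).
$$

Appendix A shows how to compute it.

**Theorem 1.** *Let $k\ge1$ and $m\ge2$.*

*(a) The rule $P_D$ is valid.*

*(b) If $R\preceq\bar rI$ and $\mu\neq0$, then $\Pr(P_D>\alpha)\le Ck/|\mu|^2\le Ck/\lambda$.*

*Proof.* Appendix B.1. □

#### The band rules

For $\theta=(R,z)$, let $G_\theta$ be the distribution function of $d_i$ given $Z=z$. Write $z_j$ for the coordinates of $z$ in an eigenbasis of $R$. Define a positive measure $M_\theta$ on $[0,\infty)$ through its integrals,

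$$
M_\theta(p)=\sum_{j=1}^k\Big\{z_j^2\,p(r_j)+\int_0^{r_j}p(x)\,dx\Big\}.
$$

The cumulant generating function of $G_\theta$ is

$$
K_\theta(t)=\sum_{j=1}^k\Big\{\frac{tz_j^2}{1-2tr_j}-\frac12\log(1-2tr_j)\Big\}
=M_\theta\Big(\frac t{1-2tx}\Big)=\sum_{j\ge0}2^jt^{j+1}M_\theta(x^j), \tag{3}
$$

where the series converges for $2|t|\max_j r_j<1$. Thus the cumulants of $G_\theta$ are multiples of the moments of $M_\theta$.

**Proposition 1.** *The law $G_\theta$ determines $W(\theta)=z^\top(I+R)^{-1}z$.*

*Proof.* By (3), for $t<0$,

$$
K_\theta'(t)=\sum_j\Big\{\frac{z_j^2}{(1-2tr_j)^2}+\frac{r_j}{1-2tr_j}\Big\}.
$$

Put $a_r=\sum_{j:r_j=r}z_j^2$. The constant term of this rational function is $a_0$. For $r>0$, the coefficient of $(1-2tr)^{-2}$ is $a_r$. Partial fractions are unique, so $G_\theta$ determines $W(\theta)=\sum_ra_r/(1+r)$. □

We also use a second functional,

$$
S(\theta)=M_\theta\{(1+x)^{-2}\}=z^\top T^{-2}z+\operatorname{tr}(RT^{-1}),
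$$

which will prove easier to estimate when $k$ is large. The moments of a normal quadratic form give

$$
E\,S(R,Z)=k+\mu^\top T^{-2}\mu,\qquad \operatorname{var}S(R,Z)\le2k+4\lambda. \tag{4}
$$

Define

$$
\pi_W(\theta)=\bar F_k\{W(\theta)\},\qquad \pi_S(\theta)=\frac{2k}{2k+\{S(\theta)-k\}_+^2}.
$$

When $\mu=0$, both satisfy $\Pr\{\pi(R,Z)\le\alpha\}\le\alpha$. For $\pi_S$ this follows from (4) and Cantelli's inequality.

Following Berger and Boos (1994), we maximise these over a confidence set. Let $\hat G$ be the empirical distribution function of the $d_i$, and put

$$
\epsilon_m=\sqrt{\frac{\log(2m)}{2m}},\qquad
\mathcal C=\{\theta:\|G_\theta-\hat G\|_\infty\le\epsilon_m\}.
$$

The *band rules* are

$$
P_W=\min\Big\{1,\frac1m+\sup_{\mathcal C}\pi_W\Big\},\qquad
P_S=\min\Big\{1,\frac1m+\sup_{\mathcal C}\pi_S\Big\}.
$$

The supremum of the empty set is taken to be zero. Both rules are universally measurable, being suprema of Borel functions over sections of a Borel set.

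**Theorem 2.** *For all $k$ and $m$, the rules $P_W$ and $P_S$ are valid. The rule $P_W$ is efficient.*

*Proof.* Appendix B.2. □

### 3.2. Further Comments

(a) *Tightness of the calibration.* Fix $m$, and let $k\to\infty$ with $w/k\to1$. Then $\zeta_w/\sqrt{3k}$ converges to $N(0,1)$ in distribution and in second moment, so $\sqrt{3k}\,J_w\to\Phi^{-1}$ pointwise. Hence $kV^*$ converges in law to $\frac13\chi^2_{m-1}/(m-1)$. When $\mu=0$ and $R=rI$, the delta method gives the limit $\frac38\chi^2_{m-1}/(m-1)$ for $kV$. In this limit, no valid critical value for $V$ exceeds ours by more than the factor $9/8$.

(b) *Randomisation.* The rule $\min\{1,2E(P_D\mid d_1,\dots,d_m)\}$ is valid and not randomised. This is because twice an average of valid p-values is valid (Rüschendorf, 1982).

(c) *Finite data sets.* The function $H$ is continuous. By the portmanteau theorem, $P_D$ is therefore asymptotically valid whenever the completed-data statistics converge in law to (1).

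(d) *Uncongenial imputation.* Suppose that under the null we know only that $Z\sim N_k(0,\Sigma)$ with $\Sigma\preceq\kappa T$. Xie and Meng (2017) give conditions under which $\kappa=2$ suffices. The quantity $I_w(u)$ is an even convex function of the coefficient $\sqrt w$ in (2), so it is nondecreasing in $w$. Hence $V^*$ is nonincreasing in $W^*$. Since $W$ is stochastically at most $\kappa\chi^2_k$, the proof of Theorem 1(a) applies with $W^*\sim\kappa\chi^2_k$.

## 4. The Number of Imputations

Theorem 2 holds $k$ fixed and does not say how large $m$ must be. To answer this, fix $\alpha\in(0,1/2)$ and $f\in(0,1)$. Let $\lambda^*(k,m)$ be the infimum of those $\lambda_0$ for which some valid rule satisfies

$$
\Pr(P\le\alpha)\ge1-\alpha\quad\text{whenever } R\preceq\bar rI\text{ and }\lambda\ge\lambda_0 .
$$

For the observed-data test, the corresponding quantity is of order $\sqrt k$. Put

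$$
\gamma=\frac{1+\sqrt{1-f}}{1-\sqrt{1-f}}.
$$

**Theorem 3.**

*(a) For all large $k$ and every $m\ge2$, $c\sqrt k\le\lambda^*(k,m)\le Ck$.*

*(b) For each $A>0$ there is $c_A>0$ such that, for all large $k$, $\lambda^*(k,m)\ge c_Ak$ whenever $2\le m\le k^A$.*

*(c) If $k\to\infty$ and $\log m/(\log k)^2\to a\in[0,\infty]$, then*

$$
\frac{\log\lambda^*(k,m)}{\log k}\longrightarrow\max\Big\{\frac12,\;1-a\log\gamma\Big\}.
$$

*If $a>1/(2\log\gamma)$, then $\lambda^*(k,m)$ is of exact order $\sqrt k$.*

*All the upper bounds are attained by the valid rule $P^*=\min(1,2P_D,2P_S)$. The lower bounds hold even if validity is required only for $R\preceq\bar rI$.*

*Proof.* Appendices B.3 (upper bounds) and B.4 (lower bounds). □

The reason for the threshold is as follows. The standardised $L$th cumulant of $G_\theta$ is roughly of size $k^{-L/2}$. So $m$ imputations reveal about $L=\log m/\log k$ moments of $M_\theta$. These moments determine $S$ to within about $k\gamma^{-L}$, because $\gamma^{-L}$ is the rate of polynomial approximation to $(1+x)^{-2}$ on $[0,\bar r]$. The error falls to the sampling variation $\sqrt k$ when $L=\log k/(2\log\gamma)$.

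The proof pairs polynomial approximation with moment matching. This general method was developed for other functionals by Lepski, Nemirovski and Spokoiny (1999), Cai and Low (2011) and Wu and Yang (2019).

The loss comes from keeping only the p-values. Suppose that two completed-data estimates $X_i=Z+\xi_i$ are available. Then $X_1^\top X_2-\frac12|X_1-X_2|^2-k$ has mean $|\mu|^2$ and variance at most $C(k+|\mu|^2)$. For known $f$, Chebyshev's inequality gives the rate $\sqrt k$ with $m=2$.

### Summary

Repeated p-values can be pooled validly from two imputations onwards, and efficiently in the limit of many. For every polynomial number of imputations, the dispersion rule has the best possible order of detection. Reaching the observed-data order takes $\exp\{\Theta(\log^2k)\}$ imputations.

## 5. Discussion

Li et al. (1991) described the pooling problem as inherently difficult when $m$ is small. Theorems 1 and 2 show that neither validity nor limiting efficiency is an obstacle. Theorem 3 locates the difficulty: with unrestricted fractions of missing information, no valid rule can approach the observed-data rate with polynomially many imputations. For tests with many degrees of freedom, this is a reason to retain the estimates, or to use the stacked statistics of Chan (2022), whenever that is possible.

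Our results have limits. The statements for finite $m$ are exact within the large-sample model (1), and we make no claim about small data sets. The dispersion rule is optimal in order only. It does not reduce to the complete-data test when no information is missing, and it can then be noticeably less powerful. The band rules involve a nonconvex optimisation and cannot reject unless $m\ge1/\alpha$, so their role is to establish what is attainable. We have not determined how many imputations are needed, for large $k$, to match the power of the observed-data test as well as its rate.

## Appendix A: Algorithm for the Dispersion Rule

The variable $\zeta_w$ is distributed as $k+w/4-\chi^2_k(w/4)$, and the maximum in (2) is attained on its upper tail. Hence

$$
I_w(u)=\int_0^u\{k+w/4-q_w(s)\}\,ds,
$$

where $q_w$ is the quantile function of $\chi^2_k(w/4)$.

1. Convert the p-values to statistics $d_i=\bar F_k^{-1}(p_i)$.
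2. Draw $D_i\sim\chi^2_k(d_i)$ and compute the sample variance $V$ of $\frac12\log D_i$.
3. Generate $N$ independent copies of $V^*$. These do not depend on the data.
4. Report $(1+N_0)/(N+1)$, where $N_0$ is the number of copies not exceeding $V$.

This Monte Carlo version is valid for every $N$, by inequality (5) below and exchangeability.

## Appendix B: Proofs

### B.1. Proof of Theorem 1

*Part (a).* Condition on $Z$ and put $v=T^{-1/2}Z$, so that $|v|^2=W$. The $D_i$ are independent, each distributed as $|T^{1/2}(v+g)|^2$. Let $\mathcal E=\{x:|T^{1/2}x|\le1\}$ and let $\phi_k$ be the density of $g$. The conditional distribution function of $Y=\log|T^{1/2}(v+g)|$ is

$$
F(y)=\Pr(v+g\in e^y\mathcal E)=\int_{\mathcal E}e^{ky}\phi_k(e^yx-v)\,dx .
$$

It is increasing and takes values in $(0,1)$. Differentiating under the integral gives

$$
F'(y)=E\big[\{k-g^\top(v+g)\}1_{\{Y\le y\}}\big]\le I_W\{F(y)\}.
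$$

The inequality follows from (2) and the rotational invariance of $g$.

Therefore $y\mapsto J_W\{F(y)\}$ is 1-Lipschitz. The variables $U_i=F(Y_i)$ are independent and uniform given $Z$, and so are independent of $Z$. They satisfy

$$
|Y_i-Y_{i'}|\ge|J_W(U_i)-J_W(U_{i'})|.
$$

A sample variance is a multiple of the sum of squared pairwise differences. Hence

$$
V\ge\text{the sample variance of }J_W(U_1),\dots,J_W(U_m). \tag{5}
$$

When $\mu=0$ we have $W\sim\chi^2_k$, so the right side has the law of $V^*$. Thus $\Pr\{H(V)\le\alpha\}\le\Pr\{H(V^*)\le\alpha\}\le\alpha$.

*Part (b).* The variable $\zeta_w$ has mean zero and variance $2k+w$, so $I_w\le\frac12\sqrt{2k+w}$. It follows that $V^*\ge4s_U^2/(2k+W^*)$, where $s_U^2$ is the sample variance of the $U_i$.

The variable $s_U^2$ is almost surely positive for each $m\ge2$, and it tends to $1/12$ as $m\to\infty$. So there is $c>0$ with $\Pr(s_U^2\le c)\le\alpha/2$ for all $m\ge2$. Also $\Pr(W^*>2k/\alpha)\le\alpha/2$. Hence $H(c/k)\le\alpha$ for some $c>0$.

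Next we bound $E(V\mid Z)=\operatorname{var}(Y\mid Z)$. With $s=|Z+T^{1/2}g|$, write

$$
Y=\log\max(s,|Z|/2)-\log_+\{|Z|/(2s)\}.
$$

The first term is a Lipschitz function of $g$ with constant $C/|Z|$. By the Gaussian Poincaré inequality its variance is at most $C/|Z|^2$.

For the second term, projection on $Z$ gives $s/|Z|\ge|1+e|$, where $e\sim N(0,\tau^2)$ and $\tau^2\le(1+\bar r)/|Z|^2$. The function $\log_+^2\{1/(2|1+x|)\}$ is integrable and supported on $[-3/2,-1/2]$. On that interval the density of $e$ is at most $\tau^{-1}\phi_1\{1/(2\tau)\}\le C\tau^2$. So the second term has second moment at most $C/|Z|^2$.

Thus $E(V\mid Z)\le C/|Z|^2$. Projection on $\mu$ and Chebyshev's inequality give $\Pr(|Z|<|\mu|/2)\le C/|\mu|^2$. By Markov's inequality,

$$
\Pr(P_D>\alpha)\le\Pr(V>c/k)\le Ck/|\mu|^2.
$$

Finally, $|\mu|^2\ge\lambda$. □

### B.2. Proof of Theorem 2

The inequality of Massart (1990) states that $\Pr(\|\hat G-G\|_\infty>\epsilon)\le2e^{-2m\epsilon^2}$ for an independent sample of size $m$ from any $G$. Applied given $Z$, it shows that $(R,Z)\in\mathcal C$ with probability at least $1-1/m$.

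A band rule never rejects if $\alpha<1/m$. Otherwise its null rejection probability is at most

$$
1/m+\Pr\{\pi(R,Z)\le\alpha-1/m\}\le\alpha .
$$

For efficiency, fix $\theta=(R,Z)$. When $\theta\in\mathcal C$, every $\theta'\in\mathcal C$ satisfies $\|G_{\theta'}-G_\theta\|_\infty\le2\epsilon_m$. It therefore suffices to show that $\|G_{\theta_n}-G_\theta\|_\infty\to0$ implies $W(\theta_n)\to W(\theta)$.

Such a sequence of laws is tight. Hence so are the normal laws $N_k(z_n,R_n)$, and $\theta_n$ is bounded. Any limit point $\theta'$ has $G_{\theta'}=G_\theta$, and so $W(\theta')=W(\theta)$ by Proposition 1. Continuity of $W$ completes the proof. □

### B.3. Proof of Theorem 3: Upper Bounds

Let $\sigma^2(\theta)=4M_\theta(x)$ be the variance of $G_\theta$.

**Lemma 1.** *Suppose that $s>0$, $\sigma(\theta)\le s$ and $\|G_\theta-G_{\theta'}\|_\infty\le\epsilon\le1/400$. Then, for an absolute constant $C$ and all $j\ge0$,*

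$$
|M_\theta(x^j)-M_{\theta'}(x^j)|\le C\epsilon\{Cs\log(1/\epsilon)\}^{j+1}.
$$

*Proof.* First consider any parameter value, with mean $\kappa_1$ and variance $\sigma^2$. Since $\sigma^2\ge2\operatorname{tr}R^2$, all eigenvalues are at most $\sigma/\sqrt2$. Then (3) gives

$$
|K(t)-\kappa_1t|\le\sigma^2|t|^2\qquad\text{for complex }|t|\le1/(4\sigma). \tag{6}
$$

Consequently $\Pr(|d-\kappa_1|\ge x)\le3e^{-x/(4\sigma)}$.

The fourth cumulant is $192M(x^3)\le24\sigma^4$. So the difference $\Delta$ of two independent draws has $E\Delta^2=2\sigma^2$ and $E\Delta^4\le60\sigma^4$. For $\sigma>0$, the Paley–Zygmund inequality gives $\Pr(|\Delta|>\sigma)\ge1/60$.

Now let $\kappa_1$ refer to $\theta$, and let $\kappa_1',\sigma'$ refer to $\theta'$. Under $G_{\theta'}$, the interval $\kappa_1\pm40s$ has probability at least $1-1/1600-2\epsilon\ge1-9/1600$. Hence, under $G_{\theta'}$, $\Pr(|\Delta|>80s)\le18/1600<1/60$. This forces $\sigma'\le80s$.

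The interval $\kappa_1'\pm2\sigma'$ has probability at least $3/4$ under $G_{\theta'}$, so it meets the first interval. Thus $|\kappa_1-\kappa_1'|\le200s$. The tail bounds now give

$$
|(G_\theta-G_{\theta'})(\kappa_1+x)|\le\min\{\epsilon,\,Ce^{-|x|/(320s)}\}.
$$

Put $t_0=10^{-3}/\{s\log(1/\epsilon)\}$. For complex $|t|\le t_0$, integration by parts gives

$$
\big|e^{K_\theta(t)-\kappa_1t}-e^{K_{\theta'}(t)-\kappa_1t}\big|
\le|t|\int e^{|tx|}\min\{\epsilon,Ce^{-|x|/(320s)}\}\,dx\le C\epsilon .
$$

For the last step, split the integral at $|x|=320s\log(1/\epsilon)$.

By (6), both exponents have modulus at most $1/2$, and on that disc $|e^a-e^b|\ge|a-b|/3$. So $|K_\theta-K_{\theta'}|\le C\epsilon$ on $|t|\le t_0$. Cauchy's estimate for the coefficients in (3) proves the lemma. □

Write $\mathcal T_n$ for the Chebyshev polynomial of degree $n$. The definition of $\gamma$ gives $\mathcal T_n(1+2/\bar r)=(\gamma^n+\gamma^{-n})/2$.

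**Lemma 2.** *For each $n\ge1$ there is a polynomial $p$ of degree $2n-1$, whose coefficients have absolute sum at most $24n^3$, such that*

$$
p(x)\le(1+x)^{-2}\ \text{ on }[0,\infty),\qquad
(1+x)^{-2}-p(x)\le12n\gamma^{-2n}\ \text{ on }[0,\bar r].
$$

*Proof.* Let

$$
h(x)=\frac{\mathcal T_n(1-2x/\bar r)}{\mathcal T_n(1+2/\bar r)}=\prod_{i=1}^n\frac{y_i-x}{y_i+1},
$$

whose roots $y_i$ lie in $[0,\bar r]$. Put $b=-2h'(-1)=2\sum_i(1+y_i)^{-1}\le2n$ and $q=\{1+b(1+x)\}h^2$.

Then $q(-1)=1$ and $q'(-1)=0$. So $p=(1-q)/(1+x)^2$ is a polynomial of degree $2n-1$. The two inequalities follow because $q\ge0$ on $[0,\infty)$ and $|h|\le2\gamma^{-n}$ on $[0,\bar r]$.

The coefficients of $h$ have absolute sum at most 1, so those of $1-q$ have absolute sum at most $6n$. Multiplying by the power series of $(1+x)^{-2}$ shows that each of the $2n$ coefficients of $p$ is at most $12n^2$ in modulus. □

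We now bound $\lambda^*$. The rule $P^*$ is valid by the union bound. Theorem 1(b), at level $\alpha/2$, shows that it has power at least $1-\alpha$ when $|\mu|^2\ge C_1k$, for a suitable constant $C_1$. This proves the upper bound in (a), and also the upper bound in (c) when $a=0$.

Suppose now that $a>0$ and $|\mu|^2<C_1k$, and write $\theta=(R,Z)$. We may assume that $1/m\le\alpha/4$. Note that $E\,M_\theta(1)=|\mu|^2+k+2\operatorname{tr}R\le Ck$. By Massart's inequality, Markov's inequality and (4), the following hold together with probability at least $1-\alpha$:

$$
\theta\in\mathcal C,\qquad M_\theta(1)\le Ck,\qquad S(\theta)-k\ge(1-f)\lambda-C\sqrt k .
$$

On this event $\sigma^2(\theta)\le4\bar rM_\theta(1)\le Ck$. Take any $\epsilon\in[2\epsilon_m,1/400]$. By Lemmas 1 and 2, every $\theta'\in\mathcal C$ satisfies

$$
S(\theta')\ge M_{\theta'}(p)\ge S(\theta)-Cnk\gamma^{-2n}-Cn^3\epsilon\{C\sqrt k\log(1/\epsilon)\}^{2n}. \tag{7}
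$$

The first inequality uses $p\le(1+x)^{-2}$ on all of $[0,\infty)$. No bound on the eigenvalues of $\theta'$ is needed.

Write $\ell=\log k$ and fix finite numbers $0<a_1<a_2<a$. Choose $\epsilon=e^{-a_2\ell^2/2}$, which exceeds $2\epsilon_m$ for large $k$, and $n=\lfloor a_1\ell/2\rfloor$. The last term of (7) is then at most

$$
\exp\{-(a_2-a_1)\ell^2/2+O(\ell\log\ell)\}\to0 .
$$

If $S(\theta')-k\ge\sqrt{8k/\alpha}$ throughout $\mathcal C$, then $P_S\le\alpha/2$ and so $P^*\le\alpha$. Hence, for large $k$,

$$
\lambda^*(k,m)\le C\sqrt k+Ca_1\ell\,k^{1-a_1\log\gamma}.
$$

Letting $a_1\uparrow a$ gives the upper bound on the exponent in (c). If $a>1/(2\log\gamma)$, choose $a_1>1/(2\log\gamma)$ to obtain $\lambda^*\le C\sqrt k$. □

### B.4. Proof of Theorem 3: Lower Bounds

It suffices to find a null and an alternative, both with $R\preceq\bar rI$, under which the laws of $(d_1,\dots,d_m)$ have total variation distance less than $1-2\alpha$. The power of any valid rule at that alternative is then below $1-\alpha$.

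For $n\ge2$, the $\chi^2_n$ density is unimodal and bounded by $C/\sqrt n$. So, for any independent random variable $B$,

$$
\operatorname{TV}(\chi^2_n+B,\chi^2_n)\le CE|B|/\sqrt n. \tag{8}
$$

Take $R=0$, so that every $d_i$ equals $|Z|^2$. Write $|Z|^2$ as $\chi^2_{k-1}+(g_1+\sqrt\lambda)^2$ and condition on $g_1$. By (8), the distance from the null is at most $C(\sqrt\lambda+\lambda)/\sqrt k$. This proves the lower bound in (a).

For the other bounds we first show that matching moments makes two conditional laws close. As before, $\ell=\log k$.

**Lemma 3.** *Fix $B_0,A_0>0$ and let $2\le L\le A_0\ell$. Suppose that $\theta_0$ and $\theta_1$ each have all eigenvalues in $[0,\bar r]$, with at least $k/2$ of them equal to $\bar r$. Suppose also that $M_{\theta_0}(1)\le B_0k$ and*

$$
M_{\theta_0}(x^j)=M_{\theta_1}(x^j),\qquad j=0,\dots,L-1.
$$

*Then, for all $k\ge k_0(f,B_0,A_0)$, the densities $\psi_0,\psi_1$ of $G_{\theta_0},G_{\theta_1}$ satisfy*

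$$
\mathcal H^2:=\int(\sqrt{\psi_0}-\sqrt{\psi_1})^2\le k^2(\ell^5/k)^{L+1}.
$$

*Proof.* Constants here may depend on $B_0$. Write $K_\nu=K_{\theta_\nu}$ and $t_1=\ell^2/\sqrt k$. For complex $|w|\le2t_1$ and large $k$, (3) gives

$$
|K_0(w)-K_1(w)|\le\eta:=4B_0kt_1(4\bar rt_1)^L,\qquad |K_0'''(w)|\le Ck .
$$

Since $L\ge2$, we have $\eta\le Ckt_1^3\to0$.

For real $|t|\le t_1$ we have $ck\le K_0''(t)\le Ck$. For such $t$, real $u$ and $\nu=0,1$,

$$
\big|e^{K_\nu(t+\mathrm iu)-K_\nu(t)}\big|\le(1+cu^2)^{-k/8}. \tag{9}
$$

Indeed, each eigenvalue equal to $\bar r$ contributes a factor at most $(1+cu^2)^{-1/4}$, and all other factors have modulus at most one. The right side of (9) has integral at most $C/\sqrt k$ over the real line, and at most $Ce^{-c\ell^4}$ over $|u|>t_1$.

Let $x=K_0'(t)$ with $|t|\le t_1$, and put $E_t=e^{K_0(t)-tx}$. Fourier inversion gives

$$
\frac{\psi_\nu(x)}{E_t}=\frac1{2\pi}\int\exp\{K_\nu(t+\mathrm iu)-K_0(t)-\mathrm iux\}\,du .
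$$

For $\nu=0$ and $|u|\le t_1$, the exponent is $-K_0''(t)u^2/2+o(1)$, uniformly in $t$ and $u$. Hence $\psi_0(x)\ge cE_t/\sqrt k$. Subtracting the two integrals and using (9) gives

$$
|\psi_1(x)-\psi_0(x)|\le CE_t\big(\eta/\sqrt k+e^{-c\ell^4}\big).
$$

Therefore $|\psi_1/\psi_0-1|\le C\eta+C\sqrt k\,e^{-c\ell^4}$ on the interval $[K_0'(-t_1),K_0'(t_1)]$.

Chernoff's bound at $\pm t_1$, with $K_0''\ge ck$ and $|K_1-K_0|\le1$, shows that each law puts mass at most $Ce^{-c\ell^4}$ outside this interval. Thus

$$
\mathcal H^2\le C\eta^2+Cke^{-c\ell^4}\le k^2(C\ell^4/k)^{L+1}+Cke^{-c\ell^4}.
$$

The lemma follows, because $L\le A_0\ell$. □

*Step 1: two spectra with nearly equal expected moments.* Let $2\le L\le A_0\ell$, fix a small $\delta\in(0,1/2)$, and set

$$
\lambda=\delta k\gamma^{-L}/L^2 .
$$

Take the nodes $x_b=\bar r\{1-\cos(b\pi/L)\}/2$, $b=0,\dots,L$, with Lagrange basis polynomials $\omega_b$. On $[0,\bar r]$ we have the classical bound $\sum_b|\omega_b|\le1+(2/\pi)\log(L+1)$ (Trefethen, 2013, Chapter 15).

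For $y\in[-1,0)$, the sign of $\omega_b(y)$ is $(-1)^b=\mathcal T_L(1-2x_b/\bar r)$. So $\sum_b|\omega_b(y)|=\mathcal T_L(1-2y/\bar r)\le\gamma^L$. Define

$$
\Delta_b=\lambda\Big\{1_{\{b=0\}}-\int_{-1}^0\omega_b(y)\,dy\Big\}.
$$

Then $\sum_b\Delta_b=0$ and $\sum_b|\Delta_b|\le2\lambda\gamma^L$.

For a polynomial $p$ of degree at most $L-1$, put

$$
\mathcal Ap(x)=(1+x)p(x)+\int_0^xp=\frac d{dx}\Big\{(1+x)\int_0^xp\Big\}.
$$

This polynomial has degree at most $L$, equals $p(0)$ at zero, and integrates to zero over $[-1,0]$. Consequently

$$
\sum_b\Delta_b\,\mathcal Ap(x_b)=\lambda p(0). \tag{10}
$$

By rounding partial sums, choose integers $N_b$ with $|N_b-\Delta_b|\le1$ and $\sum_bN_b=0$. Put $n_b=\lfloor k/(4L)\rfloor$ for $b<L$, and choose $n_L$ so that $\sum_b(n_b+N_b^+)=k$. For large $k$ we have $\sum_bN_b^+\le k/4$, and so $n_L\ge k/2$.

The two hypotheses are as follows.

- The null has $\mu=0$, and $R$ has eigenvalue $x_b$ with multiplicity $n_b+N_b^+$.
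- The alternative has multiplicities $n_b+N_b^-$. Its mean $\mu$ lies in the eigenspace of $x_0=0$ and has $|\mu|^2=\lambda$, so its noncentrality is $\lambda$.

Use $\nu=0$ for the null and $\nu=1$ for the alternative. Let $Q_b^\nu$ be the squared length of the projection of $Z$ on the $b$th eigenspace, and put $\tilde Q_b^\nu=Q_b^\nu-EQ_b^\nu$. These variables are independent over $b$, and they determine the conditional law $G_{\theta_\nu}$ of the $d_i$.

By the definition of $M_\theta$ and (10), for $\deg p\le L-1$,

$$
\begin{aligned}
M_{\theta_0}(p)-M_{\theta_1}(p)
&=\sum_b(N_b-\Delta_b)\mathcal Ap(x_b)+\sum_b(\tilde Q_b^0-\tilde Q_b^1)p(x_b)\\
&=\sum_b(e_b+\tilde Q_b^0-\tilde Q_b^1)\,p(x_b),
\end{aligned} \tag{11}
$$

where

$$
e_b=(N_b-\Delta_b)(1+x_b)+\sum_{b'}(N_{b'}-\Delta_{b'})\int_0^{x_{b'}}\omega_b .
$$

The $e_b$ are not random, and $\sum_b|e_b|\le CL^2$.

*Step 2: a coupling with exactly equal moments.* The variable $Q_b^\nu/(1+x_b)$ is the sum of a $\chi^2_{n_b-1}$ variable and an independent remainder. The remainder has variance at most $2(1+|N_b|)+4\lambda1_{\{b=0\}}$. Since $n_b-1\ge ck/L$, inequality (8) and the Cauchy–Schwarz inequality give

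$$
\begin{aligned}
\sum_b\operatorname{TV}(\tilde Q_b^0+e_b,\tilde Q_b^1)
&\le C\sqrt{L/k}\,\Big\{L^2+\sqrt\lambda+\sum_b\sqrt{1+|N_b|}\Big\}\\
&\le C\sqrt{L/k}\,\big\{L^2+\sqrt{L\lambda\gamma^L}\big\}
= C\sqrt\delta+o(1).
\end{aligned}
$$

We can therefore couple the two hypotheses so that $\tilde Q_b^1=\tilde Q_b^0+e_b$ for all $b$, except with probability $C\sqrt\delta+o(1)$. On this event, (11) shows that the moments of orders $0,\dots,L-1$ agree exactly.

By Markov's inequality, $M_{\theta_0}(1)\le(1+2\bar r)k/\delta$ except with probability $\delta$. Outside the two exceptional events, Lemma 3 applies.

*Step 3: conclusion.* Given $Z$, the $d_i$ are independent and identically distributed. The total variation distance between two $m$-fold products is at most $\sqrt{m\mathcal H^2}$. The distance between the two laws of $(d_1,\dots,d_m)$ is therefore at most

$$
C\sqrt\delta+\delta+o(1)+\{mk^2(\ell^5/k)^{L+1}\}^{1/2}.
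$$

Choose

$$
L=\max\Big\{2,\Big\lceil\frac{\log m+3\ell}{\ell-5\log\ell}\Big\rceil\Big\},
$$

so that the last term is at most $k^{-1/2}$. For a sufficiently small fixed $\delta$ and large $k$, the distance is less than $1-2\alpha$. Hence

$$
\lambda^*(k,m)\ge\delta k\gamma^{-L}/L^2 .
$$

If $m\le k^A$, then $L\le A+5$ for large $k$, which proves (b). If $\log m/\ell^2\to a<\infty$, then $L=\{a+o(1)\}\ell$, and the bound is $k^{1-a\log\gamma+o(1)}$. Together with (a), which also covers $a=\infty$, this proves the lower bound in (c). □
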